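\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xn}{\mathbf{X}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GT}[1]{\hat{\theta}^{\mathrm{GT}}_{#1}}
\DeclareMathOperator{\Var}{Var}

\title{Universal rate optimality of the Good--Turing estimator of missing masses, and the rare-type match problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xn$ consist of $n$ independent draws from an unknown discrete distribution $P=\sum_{j\geq1}p_j\delta_{s_j}$, and let $\theta_r(P;\Xn)$ be the sum of $p_j^r$ over the symbols that were not drawn. Under relative loss, no estimator of $\theta_r$ is consistent for all $P$, and optimal rates have been obtained only under power-law assumptions. We determine when and how fast $\theta_r$ can be estimated, without assuming any form for the tail of $P$. Consider an oracle that does not know the labels $s_j$ but knows, for every $x$, the number of masses above $x$ up to an error of one. We prove that, for every $P$ with infinite support, the oracle can estimate $\theta_r$ consistently if and only if the Good--Turing estimator does. We also prove that the two attain the same rates, within a family that contains all logarithmic rates and all powers $n^{-\gamma}$ with $0<\gamma<r/2$. Both properties are decided by an explicit ratio of expected occupancy counts. A uniform version gives the minimax rates over any class that is closed under relabeling and on which the expected number of symbols seen $r$ times stays away from zero. For these classes, this solves the characterization problem of Mossel and Ohannessian. The same results hold for the likelihood ratio $\theta_1/\theta_2$ of the rare-type match problem, which is exactly as hard to estimate as $\theta_2$ and strictly harder than $\theta_1$.
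\end{abstract}

\section{Introduction}

The problem of evaluating the probability of what a sample has failed to reveal goes back to Turing and Good \cite{Good}, and it recurs in ecology, genetics, linguistics and forensic science. Let $\Xn=(X_1,\dots,X_n)$ be independent draws from $P=\sum_{j\ge1}p_j\delta_{s_j}$, whose atoms belong to an infinite alphabet $\mathbb S$. Write $Y_{n,j}$ for the number of occurrences of $s_j$, and $M_{n,r}$ for the number of symbols that occur exactly $r$ times. For an integer $r\geq1$, the $r$-order missing mass and its Good--Turing estimator are
\[
\theta_r(P;\Xn)=\sum_{j\geq1}p_j^rI(Y_{n,j}=0),\qquad \GT{r}(\Xn)=M_{n,r}\Big/\binom nr .
\]
The usual missing mass is $\theta_1$. Higher orders were studied in \cite{CT,FN}, and the ratio $T=\theta_1/\theta_2$ measures the weight of a DNA match when the profile is absent from the reference database \cite{Brenner,Cereda,FN}.

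Under additive loss, the estimation of $\theta_1$ is well understood. There are variance formulas and normal limits \cite{Robbins,Esty}, an efficiency theory in mixture models \cite{Zhang}, and minimax bounds \cite{RTS,ABKS} whose sharp constant was recently found \cite{YY}. Since missing masses tend to zero, however, the more demanding criterion is the relative loss
\[
\ell(\hat\theta,\theta)=|\hat\theta/\theta-1|,
\]
and here much less is known. The Good--Turing estimator is consistent under regular variation \cite{OD} and, more generally, when $\EE M_{n,1}\to\infty$ and $\EE M_{n,2}/\EE M_{n,1}$ is bounded \cite[Corollary 5.3]{BBO}. Mossel and Ohannessian \cite{MO} proved that no estimator is consistent for every $P$. They asked which families of distributions allow consistent estimation, and at which rates. Ayed et al.\ \cite{ABCF} obtained a lower bound of order $n^{-\alpha/2}$ for power laws of index $\alpha$. Favaro and Naulet \cite{FN} proved matching minimax bounds for $\theta_r$ and $T$ over power laws with a sufficiently large second-order remainder. Each of these lower bounds rests on a special family, namely dithered geometric laws or draws from a Dirichlet or Pitman--Yor process. They leave open whether some other structural assumption would allow another estimator to succeed where Good--Turing fails, or to converge faster.

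\subsection{Our contributions}

We show that knowledge of the masses $p_j$ essentially never has this effect. Put
\begin{equation}\label{eq:defs}
\Phi_k(P,t)=\sum_{j\ge1}(tp_j)^ke^{-tp_j},\qquad
R_r(P,t)=\frac{\sqrt{\Phi_r(P,t)+\Phi_{2r}(P,t)}}{\Phi_r(P,t)} .
\end{equation}
Thus $\Phi_k(P,t)/k!$ is the expected number of symbols seen $k$ times in a sample whose size is Poisson with mean $t$. A second-moment computation bounds the relative error of $\GT r$ by a multiple of $R_r(P,n)$. Our main result is a converse that applies to all estimators.

Let $\cC$ be any class of distributions that is closed under relabeling and on which $\Phi_r$ is eventually bounded away from zero. We prove that $\theta_r$ can be estimated consistently, uniformly over $\cC$, if and only if $\sup_{P\in\cC}R_r(P,n)\to0$. Under a mild regularity condition on the function $\eps$, it can be estimated at rate $\eps(n)$ if and only if
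\[
\sup_{P\in\cC}R_r(P,n)=O(\eps(n)).
\]
The class need not be convex or rich in any other sense, and it may consist of the relabelings of a single distribution. The condition on $\Phi_r$ can be dropped if the estimator must also tolerate an error of one in the counting function $\bar F_P(x)=\sum_jI(p_j>x)$. We then obtain a necessary and sufficient condition for every $P$ with infinite support. All of this extends to $T$, with $r=2$.

Comparison with an oracle that knows $P$ up to its labels is the competitive framework of Orlitsky and Suresh \cite{OS}. There the goal is to estimate $P$ itself and performance is measured by additive regret, for which the usual thresholded Good--Turing estimator is suboptimal \cite{HNSW}. We compare the errors themselves, up to constant factors.

The proof has two parts. First, exchanging an unseen symbol with a much lighter singleton changes $\theta_r$, and an estimator that does not know the labels cannot detect the exchange. We isolate many independent exchanges of this kind and apply the Littlewood--Offord inequality of Erd\H{o}s \cite{Erdos}. Second, at a given sample size there may be too few such exchanges, as happens when $P$ is nearly uniform. A differential inequality shows that there are always enough of them at the sample sizes where the Good--Turing error peaks.

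\subsection{Organization of the paper}

Section \ref{sec:upper} gives the upper bound and a confidence interval. Section \ref{sec:main} states the characterization of consistency and of rates, and discusses its hypotheses. Section \ref{sec:T} treats the likelihood ratio. All proofs are in Appendix \ref{app}.

\section{Distribution-free estimation of $\theta_r(P;\Xn)$ and confidence intervals}\label{sec:upper}

Let $\cP$ be the set of discrete distributions on $\mathbb S$ with infinite support, so that $\theta_r>0$ for every sample. Masses are listed in nonincreasing order. Besides \eqref{eq:defs}, we use
\[
\phi_k(P,t)=\sum_{j\ge1}p_j^ke^{-tp_j},\qquad
\rho_r(P,t)=\frac{\sqrt{\phi_{2r}(P,t)}}{\phi_r(P,t)}=\frac{\sqrt{\Phi_{2r}(P,t)}}{\Phi_r(P,t)},
\]
so that $R_r^2=\rho_r^2+1/\Phi_r$. Arguments are omitted when they are clear. The following bound is routine, and for $r=1$ the variance behind it is classical \cite{Robbins,Esty,BBO}.

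\begin{proposition}\label{pro:upper}
For each $r\ge1$ there is $C_r$ such that, for all $P\in\cP$, $n\ge r$ and $x\in(0,1]$, each of the events
\[
|\theta_r/\phi_r(P,n)-1|>x,\qquad |\GT r/\phi_r(P,n)-1|>x,\qquad \ell(\GT r,\theta_r)>x
\]
has probability at most $C_rR_r(P,n)^2/x^2$ under $P$.
\end{proposition}

See Appendix \ref{app:upper} for the proof. The size of the error can also be read from the data.

\begin{proposition}\label{pro:ci}
For each $r\ge1$ and $\delta\in(0,1)$ there is $D=D(r,\delta)$ such that, for all $P\in\cP$ and $n\ge r$,
\[
\PP_P\Big(|\GT r-\theta_r|\le Dn^{-r}\sqrt{1+M_{n,r}+M_{n,2r}}\Big)\ge1-\delta .
\]
If $R_r(P,n)\to0$, the length of this interval divided by $\theta_r$ is $O_P(R_r(P,n))$.
\end{proposition}

See Appendix \ref{app:ci} for the proof.

\section{Optimal estimation of $\theta_r(P;\Xn)$ over general classes}\label{sec:main}

An estimator is any sequence of maps $\mathbb S^n\to\mathbb R$, and $\ell_n$ denotes its relative loss at sample size $n$. It is \emph{consistent on} $\cC\subseteq\cP$ if $\sup_{P\in\cC}\PP_P(\ell_n>x)\to0$ for every $x>0$. It \emph{attains the rate $\eps$ on} $\cC$ if
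\[
\lim_{A\to\infty}\limsup_{n\to\infty}\sup_{P\in\cC}\PP_P\big(\ell_n>A\eps(n)\big)=0 .
\]
When $\cC=\{P\}$ we say ``at $P$''. A rate $\eps:[1,\infty)\to(0,\infty)$ is \emph{admissible} if it is nonincreasing and tends to zero, and $t^\gamma\eps(t)$ is nondecreasing for some exponent $\gamma\in(0,r/2)$. Up to asymptotic equivalence, this includes all regularly varying functions with index in $(-r/2,0)$, and slow rates such as $1/\log t$ or $1/\log\log t$. Note that $R_r(P,t)$ is never of smaller order than $t^{-1/2}$.

For $k\in\{0,1\}$ define
\[
\cN_k(P)=\Big\{Q\in\cP:\ \sup_{x>0}|\bar F_Q(x)-\bar F_P(x)|\le k\Big\},\qquad \cN_k(\cC)=\bigcup_{P\in\cC}\cN_k(P).
\]
The set $\cN_0(P)$ consists of the relabelings of $P$. Finally, call $\cC$ \emph{non-lacunary} if
\[
\liminf_{t\to\infty}\inf_{P\in\cC}\Phi_r(P,t)>0 .
\]
A single $P$ is non-lacunary, for instance, whenever $\inf_jp_{j+1}/p_j>0$. The next theorem is our main result.

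\begin{theorem}\label{thm:class}
Let $r\ge1$ and let $\cC$ be any nonempty subset of $\cP$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sup_{P\in\cC}R_r(P,t)\to0$ as $t\to\infty$;
\item[(ii)] $\GT r$ is consistent on $\cC$;
\item[(iii)] some estimator of $\theta_r$ is consistent on $\cN_1(\cC)$;
\item[(iv)] $\cC$ is non-lacunary and some estimator of $\theta_r$ is consistent on $\cN_0(\cC)$.
\end{enumerate}
For every admissible $\eps$, the statements remain equivalent when (i) is replaced by $\sup_{P\in\cC}R_r(P,t)=O(\eps(t))$ and ``is consistent'' is replaced by ``attains the rate $\eps$''.
\end{theorem}

See Appendix \ref{app:class} for the proof. The estimators in (iii) and (iv) may be designed for $\cC$, whereas $\GT r$ has no tuning parameter. Together with Proposition \ref{pro:upper}, the next result shows that the gain from knowing $\cC$ is bounded by a factor that does not depend on $\cC$.

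\begin{proposition}\label{pro:const}
Assume that $\sup_{P\in\cC}R_r(P,t)\to0$, and let $\eps$ be admissible with exponent $\gamma$. If some estimator of $\theta_r$ satisfies
$\liminf_n\inf_{Q\in\cN_0(\cC)}\PP_Q(\ell_n\le\eps(n))\ge\delta>0$, then
\[
\limsup_{t\to\infty}\ \sup_{P\in\cC}\frac{R_r(P,t)}{\eps(t)}\le\frac{C(r,\gamma)}{\delta}.
\]
\end{proposition}

See Appendix \ref{app:const} for the proof. Failure of uniform consistency can have superficial causes, since the unfavorable distribution may change with $n$. The notion of learning in \cite{MO} asks only for convergence at each fixed distribution. Our characterization holds for this weaker requirement too, and the criterion becomes simpler.

\begin{theorem}\label{thm:point}
Let $r\ge1$ and $P\in\cP$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\rho_r(P,t)\to0$, that is, $\Phi_{2r}(P,t)=o(\Phi_r(P,t)^2)$;
\item[(ii)] $\GT r$ is consistent at $P$;
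\item[(iii)] some estimator of $\theta_r$ is consistent at every $Q\in\cN_1(P)$;
\item[(iv)] $P$ is non-lacunary and some estimator of $\theta_r$ is consistent at every $Q\in\cN_0(P)$.
\end{enumerate}
For every admissible $\eps$, the statements remain equivalent when (i) is replaced by $\rho_r(P,t)=O(\eps(t))$ and ``is consistent'' is replaced by ``attains the rate $\eps$''.
\end{theorem}

See Appendix \ref{app:point} for the proof. Among families that contain $\cN_1(P)$ along with each member $P$, there is therefore a largest one on which $\theta_r$ can be learned, namely
\[
\mathcal L_r=\{P\in\cP:\ \rho_r(P,t)\to0\},
\]
and the Good--Turing estimator learns it. At the other extreme, $p_j=2^{-j}$ has $\Phi_k\asymp1$ for every $k$. Hence no estimator is consistent at all relabelings of this one geometric distribution, and the dithering of the masses in \cite{MO} is not needed for impossibility.

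The lower bounds on rates come from a non-asymptotic inequality. For $K\ge1$, say that an integer $n$ is \emph{$K$-regular} for $P$ if
\begin{equation}\label{eq:regular}
\Phi_r(P,n)\le K\Phi_{2r}(P,n)\qquad\text{and}\qquad \rho_r(P,s)\le K\rho_r(P,n)\quad\text{for all }s\ge n/2 .
\end{equation}
The first condition gives $R_r(P,n)^2\le(1+K)\rho_r(P,n)^2$.

\begin{theorem}\label{thm:finite}
There is $C=C(r,K)$ with the following property. If $n$ is $K$-regular for $P\in\cP$, then for every estimator of $\theta_r$ and every $x>0$ there is a relabeling $Q$ of $P$ such that
\[
\PP_Q(\ell_n\le x)\le C\Big(\rho_r(P,n)+\frac{x}{\rho_r(P,n)}\Big).
\]
\end{theorem}

See Appendix \ref{app:finite} for the proof. As an illustration, let $\bar F_P(x)\sim x^{-\alpha}L(1/x)$ with $\alpha\in(0,1)$ and $L$ slowly varying. Then $\Phi_k(t)\sim\alpha\Gamma(k-\alpha)t^\alpha L(t)$ \cite{GHP}. So $\rho_r$ is regularly varying with negative index, and every large $n$ is $K$-regular for some $K=K(r,\alpha)$. The rate $(n^\alpha L(n))^{-1/2}$ is thus optimal over the relabelings of any one such $P$. This includes the slowly varying factor, which was left open in \cite{ABCF}. It also gives the lower rate of \cite[Theorem 4]{FN} over every nonempty class considered there, with no restriction on the second-order parameters.

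Without regular variation, the term $\Phi_{2r}$ in the criterion matters. Splitting the sum at $tp_j=2r\log t$ gives
\begin{equation}\label{eq:log}
\Phi_{2r}(t)\le(2r\log t)^r\,\Phi_r(t)+1,\qquad t\ge1,
\end{equation}
so $\Phi_r(t)/\log^rt\to\infty$ implies $P\in\mathcal L_r$. This growth condition is sharp. Let $P$ have $N_i=2^{4^i}$ symbols of mass $N_i^{-2}$ for each $i\ge1$, and let its other masses be proportional to $\exp(-j^{1/(r+1)})$, $j\ge1$. The latter contribute a term of order $\log^rt$ to every $\Phi_k(t)$. At $t_i=N_i^2\log N_i$, block $i$ contributes $\log^kN_i$ and the other blocks contribute $o(1)$. Hence $\rho_r(t_i)$ stays away from zero and $P\notin\mathcal L_r$, whereas $P\in\mathcal L_k$ for $k<r$ by \eqref{eq:log}. With $r=1$, we see that $\EE M_{n,1}\to\infty$ does not imply consistency. The second hypothesis of \cite[Corollary 5.3]{BBO} therefore cannot simply be removed, as is suggested in Section 3.2 of the arXiv version of \cite{MO}.

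We close by indicating why the hypotheses of Theorems \ref{thm:class} and \ref{thm:point} are there.
\begin{itemize}
\item \emph{Labels.} If masses and labels are both known, $\theta_r$ can be computed exactly. Our results do not characterize models that tie the mass of a symbol to its identity.
\item \emph{Lacunarity.} Let $p_j\propto2^{-j^2}$. With probability tending to one, the observed symbols form an initial segment $s_1,\dots,s_k$, and then $k$ determines $\theta_r$. Every rate is attained on $\cN_0(P)$, although $P\notin\mathcal L_r$. So non-lacunarity is needed in (iv), and $\cN_1$ cannot be replaced by $\cN_0$ in (iii).
\item \emph{The exponent $\gamma$.} Let $r=1$ and $p_j\propto1/(j\log^2(j+1))$, so that $\Phi_1\asymp t/\log t$ and $\Phi_2\asymp t/\log^2t$. By Chebyshev's inequality, the deterministic estimator $\EE_P\theta_1$ attains the rate $t^{-1/2}$ on $\cN_0(P)$, while $R_1\asymp(\log t/t)^{1/2}$. So Theorem \ref{thm:class} does not extend to $\gamma=1/2$ when $r=1$.
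\end{itemize}

\section{The rare-type match problem}\label{sec:T}

Suppose that $\Xn$ is a database of DNA profiles, and that a suspect and a crime stain share a profile that the database does not contain. Given the database, this event has probability $\theta_1$ if the suspect left the stain, and probability $\theta_2$ if an unrelated person did. The likelihood ratio and its plug-in estimator are \cite{Cereda,FN}
\[
T(P;\Xn)=\frac{\theta_1(P;\Xn)}{\theta_2(P;\Xn)},\qquad \hat T^{\mathrm{GT}}=\frac{\GT1}{\GT2}=\frac{(n-1)M_{n,1}}{2M_{n,2}},
\]
where we set $\hat T^{\mathrm{GT}}=0$ if $M_{n,2}=0$. The fluctuations of $\theta_1$ and $\theta_2$ could cancel in the ratio, and they do so exactly for a uniform distribution. The next theorem shows that such cancellation affects neither consistency nor the attainable rates.

\begin{theorem}\label{thm:T}
Take $r=2$. Theorems \ref{thm:class}, \ref{thm:point} and \ref{thm:finite} and Proposition \ref{pro:const} hold with $T$ in place of $\theta_2$ and $\hat T^{\mathrm{GT}}$ in place of $\GT2$.
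\end{theorem}

See Appendix \ref{app:T} for the proof. In the sense of Theorem \ref{thm:point}, the weight of the evidence can be learned exactly when $\Phi_4=o(\Phi_2^2)$. The example after \eqref{eq:log}, with $r=2$, is a population for which the missing mass can be learned and the likelihood ratio cannot. Proposition \ref{pro:ci} with $r=1,2$ yields an interval for $T$ that is valid for every $P$, and whose relative length is $O_P(R_2(P,n))$ on $\mathcal L_2$.

Methods that use only the partition of the database into equal profiles, such as those of \cite{Brenner,Cereda,CG}, have the same risk at all relabelings of $P$. At a non-lacunary $P$, none of them attains an admissible rate that $\hat T^{\mathrm{GT}}$ does not. A faster rate can only come from a model that relates the frequency of a profile to its genetic content.

\appendix
\section{Proofs}\label{app}

We fix $r$ and write $\rho=\rho_r$ and $R=R_r$. The constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $r$ and on the parameters $K$, $\eta$, $\gamma$ when these are present.

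\subsection{Proof of Proposition \ref{pro:upper}}\label{app:upper}

All functions are evaluated at $t=n$. Since $\lambda^re^{-\lambda}\le C\lambda$, we have $\Phi_r\le Cn$ and $R^2\ge c/n$. After enlarging $C_r$, we may assume that $n$ is large and $\Phi_r\ge1$. Let $B=\{j:p_j\le n^{-3/4}\}$, and let $\theta'$ and $M'$ be the sums defining $\theta_r$ and $M_{n,r}$ restricted to $B$. There are at most $n^{3/4}$ indices outside $B$, and each has $\PP(Y_{n,j}\le r)\le Cn^re^{-n^{1/4}}$. So $(\theta',M')=(\theta_r,M_{n,r})$ with probability $1-O(1/n)$. These indices contribute at most $e^{-n^{1/4}}=O(\phi_r/n)$ to $\phi_r$. For $j\in B$ and $0\le k\le r$ we have $(1-p_j)^{n-k}=e^{-np_j}(1+O(n^{-1/2}))$. Hence $\theta'$ and $M'/\binom nr$ both have mean $\phi_r(1+O(n^{-1/2}))$.

The inequality $1-p_i-p_j\le(1-p_i)(1-p_j)$ gives $\Var\theta'\le\phi_{2r}$. With $q_j=\PP(Y_{n,j}=r)$, it also gives, for distinct $i,j\in B$,
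\[
\PP(Y_{n,i}=Y_{n,j}=r)\le \frac{q_iq_j}{(1-p_i)^r(1-p_j)^r}\le q_iq_j\big(1+C(p_i+p_j)\big).
\]
Therefore
\begin{equation}\label{eq:var}
\Var M'\le C\Phi_r+C\Phi_r\min\big(\Phi_{r+1}/n,\ n^{-3/4}\Phi_r\big).
\end{equation}
As $\Phi_r\le Cn$ and $\Phi_{r+1}\le\Phi_r+\Phi_{2r}$, this is at most $C(\Phi_r+\Phi_{2r})$. Thus $\theta'$ and $M'/\binom nr$ are within $CR\phi_r$ of $\phi_r$ in $L^2$, and Markov's inequality bounds the first two events. The third is contained in the union of the first two with $x/4$ in place of $x$. \qed

\subsection{Proof of Proposition \ref{pro:ci}}\label{app:ci}

Here constants may depend on $\delta$. For $k\le n$ we have
\begin{equation}\label{eq:means}
\EE\theta_k\le\phi_k(n),\qquad \EE\GT k\le e^k\phi_k(n),\qquad \EE M_{n,k}\le e^k\Phi_k(n).
\end{equation}
Let $S=(\Phi_r+\Phi_{2r})^{1/2}$ and $A=(4C_r/\delta)^{1/2}$. With probability at least $1-\delta/2$, we have $n^r|\GT r-\theta_r|\le CS$. If $AR\le1$, this is Proposition \ref{pro:upper} with $x=AR$. Otherwise $\Phi_r\le AS$, and it follows from \eqref{eq:means} and Markov's inequality.

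For $k\in\{r,2r\}$, we have $1+M_{n,k}\ge c\Phi_k$ with probability at least $1-\delta/4$. This is trivial when $\Phi_k$ is bounded by a constant. When $\Phi_k$ is large, so is $n$, and it follows from Chebyshev's inequality and \eqref{eq:var} at order $k$, using the second term of the minimum. This proves the coverage. The claim on the length follows from \eqref{eq:means}, since $\theta_r/\phi_r\to1$ in probability when $R\to0$. \qed

\subsection{Intermediate results}

\subsubsection{The sizes of the unseen masses}

For $t>0$, let $W$ be the random variable $p_j$, where $j$ is drawn with probability $p_j^re^{-tp_j}/\phi_r(t)$. Define $a=a(t)$ by $a^r=\EE W^r=\phi_{2r}(t)/\phi_r(t)$. Then
\begin{equation}\label{eq:a}
a^r=\rho(t)^2\phi_r(t),\qquad (ta)^r=\rho(t)^2\Phi_r(t).
\end{equation}

\begin{lemma}\label{lem:ode}
For $0<s<t$, we have $\rho(s)\le2\rho(\lceil s\rceil)$ and
\begin{equation}\label{eq:ode}
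\phi_r(t)^{-1/r}-\phi_r(s)^{-1/r}\le\frac1r\int_s^t\rho(v)^{2/r}\,dv .
\end{equation}
In particular, if $\rho(v)\le B(t/v)^\gamma$ on $[s,t]$ with $0\le\gamma<r/2$, then
\begin{equation}\label{eq:ode2}
\Phi_r(t)^{-1/r}\le\frac st\,\Phi_r(s)^{-1/r}+\frac{B^{2/r}}{r-2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\phi_k(\lceil s\rceil)\le\phi_k(s)\le e\,\phi_k(\lceil s\rceil)$. By Jensen's inequality and \eqref{eq:a},
\[
r\,(\phi_r^{-1/r})'=\phi_r^{-1/r}\,\EE W\le\phi_r^{-1/r}a=\rho^{2/r}.
\]
Integration gives \eqref{eq:ode}, and division by $t$ gives \eqref{eq:ode2}.
\end{proof}

Say that $t$ is \emph{$K$-balanced} for $P$, where $K\ge1$, if
\[
\rho(s)\le K\rho(t)\ \text{ for } s\in[t/2,t],\qquad \Phi_r(s)\ge\frac1{K\rho(t)^2}\ \text{ for } s\ge t .
\]
A $K$-regular $n$ is $2^rK^2$-balanced. Indeed $\Phi_r(n)^{-1}\le K\rho(n)^2$, so \eqref{eq:ode2} on $[n,s]$ with $\gamma=0$ gives $\Phi_r(s)^{-1/r}\le2(K\rho(n))^{2/r}$.

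Given $t$, put $\lambda_j=tp_j$ and $\omega_j=\min(1,\lambda_j)$. For a set $A$ of indices, define
\[
u(A)=\sum_{j\in A}\omega_je^{-\lambda_j}.
\]
Each term is the smaller of the probabilities that a Poisson$(\lambda_j)$ variable equals $0$ and equals $1$, and is at most $1/e$.

\begin{lemma}\label{lem:scales}
Let $t$ be $K$-balanced and $\eta\in(0,1/2]$. For suitable $c$ and $C$, the sets of heavy and light indices
\[
H=\{j:(1-\eta)a\le p_j\le Ca\},\qquad L=\{j:p_j\le a/8\}
\]
satisfy $\min(u(H),u(L))\ge c/\rho(t)^2$. Moreover $ta\ge1/K$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(t)$. By \eqref{eq:a}, $(ta)^r\ge1/K$, so $ta\ge1/K$.

\emph{Heavy indices.} Let $h=1/(2K^2a)\le t/2$. By \eqref{eq:ode} and \eqref{eq:a},
\[
\phi_r(t-h)^{-1/r}\ge\phi_r(t)^{-1/r}-hK^2\rho^{2/r}=\tfrac12\phi_r(t)^{-1/r}.
\]
Hence $\phi_{2r}(t-h)=\rho(t-h)^2\phi_r(t-h)^2\le4^rK^2\phi_{2r}(t)$. Since $p^r\le r!\,h^{-r}e^{hp}$, it follows that $\phi_{3r}(t)\le Ca^r\phi_{2r}(t)$. So $Z=(W/a)^r$ has $\EE Z=1$ and $\EE Z^2\le C_0$ for a constant $C_0$. With $B=2C_0/\eta$,
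\[
\EE\big[Z;\ (1-\eta)^r\le Z\le B\big]\ge1-(1-\eta)-C_0/B=\eta/2 .
\]
Define $H$ with $C=B^{1/r}$. The last display says that $\sum_{j\in H}p_j^{2r}e^{-\lambda_j}\ge\eta\phi_{2r}(t)/2$. Thus
\[
\sum_{j\in H}e^{-\lambda_j}\ge\frac{\eta\,\phi_{2r}(t)}{2B^2a^{2r}}=\frac{\eta}{2B^2\rho^2},
\]
and $\omega_j\ge1/(2K)$ on $H$.

\emph{Light indices.} For $\Lambda\ge2$, the indices outside $L$ contribute to $\Phi_r(\Lambda t)$ at most
\[
(\Lambda t)^r\phi_r(t)e^{-(\Lambda-1)ta/8}\le\rho^{-2}(\Lambda ta)^re^{-\Lambda ta/16}.
\]
As $ta\ge1/K$, we can choose $\Lambda=\Lambda(r,K)$ so that this is at most $1/(2K\rho^2)$. The indices in $L$ then contribute at least $1/(2K\rho^2)$. Finally, $(\Lambda\lambda)^re^{-\Lambda\lambda}\le C\min(1,\lambda)e^{-\lambda}$ for all $\lambda>0$.
\end{proof}

\subsubsection{Random relabeling}\label{app:relabel}

Let $Y=(Y_j)_{j\geq 1}$ be independent Poisson$(\lambda_j)$ variables, with joint mass function $\mathsf P$ and sum $N$. Given a finite set $J$ of indices, let $\pi$ be an independent uniform permutation of $J$, extended by the identity. Put $Q_\pi=\sum_jp_j\delta_{s_{\pi(j)}}$. Form a sample $\mathbf X$ by listing $Y_j$ copies of $s_{\pi(j)}$, for all $j$, in uniformly random order. This construction has three properties.
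\begin{itemize}
\item Given $\pi$ and $N=n$, the sample consists of $n$ independent draws from $Q_\pi$.
\item The target $\theta_r(Q_\pi;\mathbf X)$ equals $\theta_r(Y):=\sum_jp_j^rI(Y_j=0)$.
\item The conditional law $\Pi_y$ of $\mathbf X$ given $Y=y$ is unchanged when the coordinates of $y$ in $J$ are permuted.
\end{itemize}

Let $e_j$ be the $j$th unit vector. Define $g_j(0)=\omega_j$, $g_j(1)=\omega_j/\lambda_j$ and $g_j(k)=0$ for $k\ge2$, and put $S_A(y)=\sum_{j\in A}g_j(y_j)$. Then $0\le g_j\le1$ and $\EE S_A(Y)=2u(A)$. Moreover, whenever $y_j=0$,
\begin{equation}\label{eq:flip}
\omega_j\mathsf P(y)=g_j(0)\,\mathsf P(y)=g_j(1)\,\mathsf P(y+e_j).
\end{equation}
The next lemma extracts a fair coin from a block of counts. Decompositions of this kind are a standard route to anti-concentration; see \cite{AGKW}.

\begin{lemma}\label{lem:coin}
Let $A$ be finite with $u(A)\le1$. Then $(Y_j)_{j\in A}$ can be realized as $V+\zeta\xi e_\iota$. Here $\xi$ is a fair $\{0,1\}$-valued coin independent of $(V,\zeta,\iota)$, the variable $\zeta\in\{0,1\}$ has $\PP(\zeta=1)\ge u(A)/5$, and $\iota\in A$ satisfies $V_\iota=0$ when $\zeta=1$.
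\end{lemma}

\begin{proof}
Let $\mathsf P_A$ be the law of $(Y_j)_{j\in A}$. For pairs $(v,j)$ with $v_j=0$, set
\[
\nu(v,j)=\tfrac15\,\omega_j\mathsf P_A(v)\,I\big(S_{A\setminus\{j\}}(v)\le4\big).
\]
By independence and Markov's inequality, the total mass $|\nu|$ is at least $u(A)/10$. Place the mass $\nu(v,j)$ on both $v$ and $v+e_j$. By \eqref{eq:flip}, a point $y$ receives in total
\[
\tfrac15\,\mathsf P_A(y)\sum_{j\in A}g_j(y_j)\,I\big(S_{A\setminus\{j\}}(y)\le4\big)\le\mathsf P_A(y),
\]
because the sum vanishes unless $S_A(y)\le5$. With probability $2|\nu|$, set $\zeta=1$ and draw $(V,\iota)$ from $\nu/|\nu|$. Otherwise set $\zeta=0$, choose $\iota$ arbitrarily, and draw $V$ from the normalized remainder of $\mathsf P_A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}\label{app:finite}

We prove in addition that $Q$ can be obtained from $P$ by permuting finitely many symbols of mass at most $Ca(n)$. Let $t=n$ and $\rho=\rho(n)$. We may assume that $\rho$ is smaller than a suitable constant and that $x\le\rho$, since otherwise the bound holds with $Q=P$.

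Take $H$ and $L$ from Lemma \ref{lem:scales}, with $\eta=1/2$. As each index has $u(\{j\})\le1/e$, a greedy selection yields, in each of $H$ and $L$, a family of $2m$ disjoint finite blocks $A$ with $u(A)\in[1/2,1]$, where $m\ge c/\rho^2$. Pair the heavy blocks with the light blocks, and keep the $m$ pairs of smallest $P$-mass. Their union $J$ has $\sum_{j\in J}p_j\le1/2$. Use this $J$ in Appendix \ref{app:relabel}, and realize the counts of the blocks independently by Lemma \ref{lem:coin}.

Call a pair \emph{free} if both blocks have $\zeta=1$ and their two coins differ. Pairs are free independently, each with probability at least $1/200$. By Chebyshev's inequality, the number $F$ of free pairs satisfies $\PP(F<m/400)\le C/m$. The sum of the counts outside $J$ is independent of all block variables and is Poisson with mean at least $n/2$. Its point probabilities are therefore at most $C/\sqrt n$, while $\PP(N=n)\ge c/\sqrt n$. Hence
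\begin{equation}\label{eq:F}
\PP(F<m/400\mid N=n)\le C\,\PP(F<m/400)\le C\rho^2 .
\end{equation}

Let $\cG$ be generated by the counts outside $J$, the triples $(V,\zeta,\iota)$ of all blocks, the set of free pairs, and the coins of the other pairs. A free pair $i$ has two $\cG$-measurable distinguished indices $h_i\in H$ and $l_i\in L$, and $(Y_{h_i},Y_{l_i})$ is $(0,1)$ or $(1,0)$. All other counts are $\cG$-measurable, and so is $N$. Given $\cG$, the variables $\chi_i=I(Y_{h_i}=0)$ are independent fair coins. Changing $\chi_i$ transposes two coordinates of $Y$ in $J$, which does not change $\Pi_Y$. So, given $\cG$, \emph{the sample is independent of $(\chi_i)$}. On the other hand,
\[
\theta_r(Y)=G+\sum_{i\text{ free}}\chi_id_i,\qquad d_i=p_{h_i}^r-p_{l_i}^r\ge ca^r,
\]
with $G$ measurable with respect to $\cG$.

We use Erd\H{o}s's inequality \cite{Erdos}: if $F\ge1$ and all $d_i\ge d>0$, then $\sum_i\chi_id_i$ falls in a given half-open interval of length $d$ with probability at most $\binom{F}{\lfloor F/2\rfloor}2^{-F}\le F^{-1/2}$. For an interval of length $w$, the probability is thus at most $(1+w/d)F^{-1/2}$.

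If $\ell_n\le x$ and $\theta_r\le2\phi_r(n)$, then $\theta_r$ lies in an interval of length $4x\phi_r(n)=4xa^r/\rho^2$ centered at the estimate. Proposition \ref{pro:upper} and \eqref{eq:regular} give $\PP(\theta_r>2\phi_r(n)\mid N=n)\le C\rho^2$. Conditioning on $\cG$ and on the sample, and using \eqref{eq:F}, we obtain
\[
\PP(\ell_n\le x\mid N=n)\le C\rho^2+C\rho\Big(1+\frac{x}{\rho^2}\Big).
\]
The left side is the average of $\PP_{Q_\pi}(\ell_n\le x)$ over $\pi$, so some $Q_\pi$ satisfies the claim. \qed

\subsection{Proof of Proposition \ref{pro:const}}\label{app:const}

The next lemma shows that if $\rho$ exceeds a rate infinitely often, then it does so at regular sample sizes.

\begin{lemma}\label{lem:peak}
Let $\sup_{P\in\cC}R(P,t)\to0$, let $\eps$ be admissible with exponent $\gamma$, and let $A\ge1$. Suppose that for arbitrarily large integers $m$ there is $P\in\cC$ with $\rho(P,m)\ge A\eps(m)$. Then for arbitrarily large integers $n$ there is $P\in\cC$ such that $\rho(P,n)\ge A\eps(n)$ and $n$ is $K$-regular for $P$, where $K=K(r,\gamma)$.
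\end{lemma}

\begin{proof}
Fix an integer $n_0$ such that $R(P,t)\le1$ for all $t\ge n_0$ and $P\in\cC$. Let $\gamma'=(\gamma+r/2)/2$. Given $m\ge n_0$ and $P$ as in the hypothesis, put $w(k)=\min(1,(k/m)^{\gamma'})$. Let $n$ maximize $w(k)\rho(k)$ over the integers $k\ge n_0$; the maximum exists because $\rho\to0$. Admissibility gives $w(n)\eps(n)\le\eps(m)$, and therefore
\[
w(n)\rho(n)\ge\rho(m)\ge A\eps(m)\ge Aw(n)\eps(n).
\]
So $\rho(n)\ge A\eps(n)$. Also $(n/m)^{\gamma'}\ge w(n)\rho(n)\ge\eps(1)m^{-\gamma}$, so $n\to\infty$ as $m\to\infty$, uniformly in $P$.

By maximality and Lemma \ref{lem:ode},
\[
\rho(s)\le2\rho(n)\max\big(1,(n/s)^{\gamma'}\big)\qquad\text{for all real }s\ge n_0 .
\]
This gives the second condition in \eqref{eq:regular} once $n\ge2n_0$. By \eqref{eq:ode2}, it also gives $\Phi_r(n)^{-1/r}\le n_0/n+C\rho(n)^{2/r}$. Since $\rho(n)\ge\eps(1)n^{-\gamma}$ and $2\gamma/r<1$, we have $n_0/n\le\rho(n)^{2/r}$ for large $n$. Then $1/\Phi_r(n)\le C\rho(n)^2$, which is the first condition in \eqref{eq:regular}.
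\end{proof}

Let $C_1\ge1$ be the constant of Theorem \ref{thm:finite} for this $K$, and let $A=2C_1/\delta$. If the hypothesis of Lemma \ref{lem:peak} held, Theorem \ref{thm:finite} would give arbitrarily large $n$ and $Q\in\cN_0(\cC)$ with $\PP_Q(\ell_n\le\eps(n))\le o(1)+\delta/2$, a contradiction. Hence there is $n_1\ge n_0$ such that $\rho(P,t)\le2\rho(P,\lceil t\rceil)\le2A\eps(t)$ for all $t\ge n_1$ and $P\in\cC$. As $\eps(v)\le\eps(t)(t/v)^\gamma$ for $v\le t$, inequality \eqref{eq:ode2} yields
\[
\Phi_r(P,t)^{-1/r}\le n_1/t+C(A\eps(t))^{2/r}.
\]
The first term is $o(\eps(t)^{2/r})$, and the result follows from $R^2=\rho^2+1/\Phi_r$. \qed

\subsection{Proof of Theorem \ref{thm:class}}\label{app:class}

\subsubsection{The lower bound when $\rho$ does not vanish}

\begin{lemma}\label{lem:cross}
Suppose that $\cC$ is non-lacunary and $\sup_{P\in\cC}\rho(P,t)\not\to0$. Then there is $K$ such that, for arbitrarily large $t$, there is $P\in\cC$ for which $t$ is $K$-balanced and $1/K\le\rho(P,t)\le K$.
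\end{lemma}

\begin{proof}
Choose $b>0$ and $\rho_0>0$ smaller than $\liminf_t\inf_\cC\Phi_r$ and $\limsup_t\sup_\cC\rho$, respectively. Take any $t_0$ so large that $\Phi_r(P,s)\ge b$ for all $s\ge t_0$ and $P\in\cC$, and an integer $k\geq1$ with $2^{-k}t_0^r<b$. Pick $P\in\cC$ such that $\rho(s)\ge\rho_0$ for some $s\ge4^kt_0$. Since $\Phi_r(t_0)\le t_0^r$, some $v=4^it_0$ with $0\le i<k$ satisfies $\Phi_r(v)\le2\Phi_r(4v)$. For $s\in[2v,4v]$,
\[
\rho(s)^2\le\frac{\phi_{2r}(2v)}{\phi_r(4v)^2}\le\frac{r!\,v^{-r}\phi_r(v)}{\phi_r(4v)^2}\le\frac{2\cdot16^r\,r!}{b}=:\rho_*^2 .
\]
Let $t$ be the first time in $[4v,\infty)$ with $\rho(t)\ge\rho_0$. By continuity, $\rho\le\max(\rho_0,\rho_*)$ on $[2v,t]$, which contains $[t/2,t]$. The claim follows, with $K$ depending only on $r$, $b$ and $\rho_0$.
\end{proof}

\begin{lemma}\label{lem:swap}
There are $c,C>0$ with the following property. Let $t\ge C$ be $K$-balanced for $P$, with $1/K\le\rho(t)\le K$. Then for every estimator there are $n\ge t/2$ and a distribution $Q$, obtained from $P$ by permuting finitely many symbols of mass at most $Ca(t)$, such that $\PP_Q(\ell_n>c)>c$.
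\end{lemma}

\begin{proof}
Take $H$ and $L$ from Lemma \ref{lem:scales}, with $\eta=1/2$. Replace $L$ by a finite subset with $c\le u(L)\le1$, and use $J=H\cup L$ in Appendix \ref{app:relabel}. The set $D=\{j:p_j>a/8\}$ contains $H$, and
\[
\sum_{j\in D}e^{-\lambda_j}\le(8/a)^r\phi_r(t)\le8^rK^2,\qquad \max_{j\in D}e^{-\lambda_j}\le e^{-1/(8K)} .
\]
Hence $c\le u(H)\le C$ and $\prod_{j\in D}(1-e^{-\lambda_j})\ge c$.

Call a triple $(y,h,l)$, with $h\in H$ and $l\in L$, \emph{good} if
\[
y_h=y_l=0,\qquad y_j\ge1\ \text{ for } j\in D\setminus\{h\},\qquad \sum_{j\notin D\cup\{l\}}p_j^rI(y_j=0)\le2\phi_r(t).
\]
By independence and Markov's inequality,
\begin{equation}\label{eq:good}
\sum_{\text{good}}\omega_h\omega_l\mathsf P(y)\ge c\,u(H)u(L)\ge c .
\end{equation}
For a good triple, $y'=y+e_h$ and $y''=y+e_l$ differ by a transposition in $J$, so $\Pi_{y'}=\Pi_{y''}$. Yet
\begin{equation}\label{eq:sep}
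\theta_r(y'')\le Ca^r,\qquad \theta_r(y'')-\theta_r(y')=p_h^r-p_l^r\ge ca^r .
\end{equation}
So there is a constant $c_1>0$ such that no number is within relative error $c_1$ of both targets. Let $f(y)$ be the conditional probability, given $Y=y$, that the loss exceeds $c_1$ (the estimate is arbitrary on the empty sample). Then $f(y')+f(y'')\ge1$. By \eqref{eq:good}, \eqref{eq:flip} and the Cauchy--Schwarz inequality,
\[
c\le\sum_{\text{good}}\omega_h\omega_l\mathsf P(y)\big(f(y')+f(y'')\big)\le\EE\big[f(Y)S_H(Y)S_L(Y)\big]\le\big(\EE f(Y)\ \EE S_H^2\ \EE S_L^2\big)^{1/2}.
\]
Since $\EE S_A^2\le2u(A)+4u(A)^2$, we get $\EE f(Y)\ge c$. Finally $\PP(N<t/2)\le4/t$, so for $t\ge C$ some value $n\ge t/2$ of $N$ and some value of $\pi$ satisfy the claim.
\end{proof}

\subsubsection{The lower bound in the lacunary case}

\begin{lemma}\label{lem:two}
Let $\beta=16^{-r}/8$ and $x=1/(4n)$. Let $Q$ be obtained from $P$ by moving mass $x$ from a symbol $s$ with $P(s)>x$ to a symbol $s'$. If $\Phi_r(P,n)\le\beta$ and $nP(s')\le\beta$, then every estimator satisfies
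\[
\PP_P(\ell_n>1/4)+\PP_Q(\ell_n>1/4)\ge1/2 .
\]
\end{lemma}

\begin{proof}
Let $E$ be the set of samples that miss $s'$ and have $\theta_r(P;\Xn)\le(x/4)^r$. By \eqref{eq:means}, $\PP_P(E)\ge1-\beta-16^r\beta\ge3/4$. On $E$ we have $\theta_r(Q;\Xn)\ge x^r$. So the two targets differ by a factor of at least $2$, and no number is within relative error $1/4$ of both. The laws of the sample under $P$ and $Q$ are at total variation distance at most $nx=1/4$.
\end{proof}

\begin{lemma}\label{lem:lac}
If some estimator is consistent on $\cN_1(\cC)$, then $\cC$ is non-lacunary.
\end{lemma}

\begin{proof}
Suppose not. Since $\Phi_r(\lceil t\rceil)\le2^r\Phi_r(t)$ for $t\ge1$, for arbitrarily large integers $n$ there is $P\in\cC$ with $\Phi_r(P,n)\le\beta$. If $p_1>1/(4n)$, apply Lemma \ref{lem:two} with $s=s_1$ and $s'=s_j$ for a large $j$. One mass decreases and one increases, so $Q\in\cN_1(P)$, and this contradicts consistency. For $r=1$, the inequality $p_1>1/(4n)$ always holds, as otherwise $\Phi_1(n)\ge ne^{-1/4}$. For $r\ge2$, it holds for large $n$ unless $\inf_{P\in\cC}p_1=0$.

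It remains to treat $r\ge2$ with $\inf_{P\in\cC}p_1=0$. Fix $n$. Choose $P\in\cC$ with $n^2p_1\le1/8$, and then $P'\in\cC$ with $p_1'\le p_{n+1}^r/2$. For all samples and all labelings,
\begin{equation}\label{eq:flat}
\theta_r(P;\Xn)\ge p_{n+1}^r\ge2p_1'\ge2\,\theta_r(P';\Xn).
\end{equation}
Take $k$ such that the $k$ largest masses of each distribution sum to at least $1-1/(8n)$. Relabel both distributions so that these masses sit on one fixed set of $k$ symbols, in uniformly random order. In both cases, with probability at least $3/4$ the sample consists of $n$ distinct symbols of this set, and it is then uniform among such samples. By \eqref{eq:flat}, the two averaged probabilities of $\{\ell_n>1/4\}$ sum to at least $3/4$. As $n$ is arbitrary, this again contradicts consistency.
\end{proof}

\subsubsection{Conclusion of the proof}

We treat consistency and rates together. Note that attaining a rate implies consistency.

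\emph{(i) implies (ii) and (iii).} With $\psi(\lambda)=\lambda^ke^{-\lambda}$, Fubini's theorem gives $\Phi_k(P,t)=\int_0^\infty\psi'(\lambda)\bar F_P(\lambda/t)\,d\lambda$. So for $Q\in\cN_1(P)$,
\[
|\Phi_k(Q,t)-\Phi_k(P,t)|\le\int_0^\infty|\psi'|=2(k/e)^k .
\]
Under (i), $\inf_\cC\Phi_r\to\infty$. Hence $R(Q,t)\le CR(P,t)$ for large $t$, uniformly in $P\in\cC$ and $Q\in\cN_1(P)$. By Proposition \ref{pro:upper}, $\GT r$ has the required property on $\cN_1(\cC)$.

\emph{(ii) implies (iv).} The law of the loss of $\GT r$ is invariant under relabeling. The loss equals $1$ when $M_{n,r}=0$, so $\inf_\cC\PP_P(M_{n,r}\ge1)\to1$. By \eqref{eq:means} and $\Phi_r(t)\ge2^{-r}\Phi_r(\lceil t\rceil)$, the class is non-lacunary.

\emph{(iii) implies (iv).} This is Lemma \ref{lem:lac}, together with $\cN_0(\cC)\subseteq\cN_1(\cC)$.

\emph{(iv) implies (i).} Lemmas \ref{lem:cross} and \ref{lem:swap} show that $\sup_\cC\rho(P,t)\to0$. Apply \eqref{eq:ode2} with $\gamma=0$, and let $t\to\infty$ and then $s\to\infty$. Since $\cC$ is non-lacunary, this gives $\sup_\cC1/\Phi_r(P,t)\to0$, so $\sup_\cC R(P,t)\to0$. If the estimator attains the rate $\eps$, Proposition \ref{pro:const} applies to a constant multiple of $\eps$ with $\delta=1/2$. \qed

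\subsection{Proof of Theorem \ref{thm:point}}\label{app:point}

For a fixed $P$, \eqref{eq:ode2} shows that $\rho\to0$ implies $R\to0$, and that $\rho=O(\eps)$ implies $R=O(\eps)$. By Theorem \ref{thm:class} with $\cC=\{P\}$, statements (i) and (ii) are therefore equivalent, and they imply (iii).

\emph{(iii) implies (iv).} Suppose that $\liminf_t\Phi_r(P,t)=0$. Choose recursively integers $n_k$ and indices $j_k$ with
\[
n_1\ge2/p_1,\qquad \Phi_r(P,n_k)\le1/k,\qquad n_kp_{j_k}\le1/k,\qquad n_{k+1}\ge\max(n_k^2,\,2/p_{j_k}).
\]
Put $x_k=1/(4n_k)$, so that $\sum_kx_k\le p_1/4$. For $\sigma\in\{0,1\}^{\mathbb N}$, obtain $Q_\sigma$ from $P$ by moving mass $\sigma_kx_k$ from $s_1$ to $s_{j_k}$, for every $k$. The intervals $[p_{j_k},p_{j_k}+x_k)$ are disjoint and only one mass decreases, so $Q_\sigma\in\cN_1(P)$.

Let $\sigma_k=0$ with $k\geq2$, and consider the modified masses $q$. At most $k$ of them belong to $s_1$ or to some $s_{j_i}$ with $i<k$, and these have $n_kq\ge\sqrt{n_k}/4$. For the others, the values $n_kq$ sum to at most $\sum_{i>k}2n_k/n_i\le4/n_k$. Hence $\Phi_r(Q_\sigma,n_k)\to0$ as $k\to\infty$, uniformly over $\sigma$ with $\sigma_k=0$. For large $k$, Lemma \ref{lem:two} thus applies to every pair of sequences that differ only in coordinate $k$. If the $\sigma_k$ are independent fair coins, it gives $\EE\,\PP_{Q_\sigma}(\ell_{n_k}>1/4)\ge1/4$. By the reverse Fatou lemma, used as in \cite{ABCF}, some $\sigma$ has $\limsup_k\PP_{Q_\sigma}(\ell_{n_k}>1/4)\ge1/4$. This contradicts (iii).

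\emph{(iv) implies (i).} The decreasing rearrangement is continuous in $\ell_1$. So $\cN_0(P)$ is closed in $\ell_1(\mathbb S)$ and is a complete metric space. For a fixed sample, its probability and the positive number $\theta_r(Q;\Xn)$ are continuous in $Q$. Therefore $Q\mapsto\PP_Q(\ell_n>x)$ is lower semicontinuous, being a sum of nonnegative lower semicontinuous functions.

Suppose first that $\rho\not\to0$. Lemma \ref{lem:cross} gives $K$-balanced times $t_i\to\infty$ with $1/K\le\rho(t_i)\le K$. With $c$ from Lemma \ref{lem:swap}, consider the open sets
\[
U_k=\{Q\in\cN_0(P):\ \PP_Q(\ell_n>c)>c\text{ for some }n\ge k\}.
\]
Apply Lemma \ref{lem:swap} to any $Q_0\in\cN_0(P)$ at time $t_i$, with $i$ large. It produces a point of $U_k$ within distance $2\sum_jp_jI(p_j\le Ca(t_i))$ of $Q_0$. This distance tends to zero, because $a(t_i)^r\le K^2\phi_r(t_i)\to0$. So each $U_k$ is dense. By Baire's theorem $\bigcap_kU_k$ is nonempty, and the estimator is inconsistent at each of its points. This contradicts (iv).

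For rates, it remains to exclude that $\rho\to0$ while $\rho/\eps$ is unbounded. In that case $R\to0$, and $\rho/\eps$ is unbounded along the integers by Lemma \ref{lem:ode}. Apply Lemma \ref{lem:peak} with $A$ large compared with $k$, and then Theorem \ref{thm:finite} in the form proved in Appendix \ref{app:finite}. As above, the open sets
\[
U_k'=\{Q\in\cN_0(P):\ \PP_Q(\ell_n>k\eps(n))>1/2\text{ for some }n\ge k\}
\]
are dense. The estimator does not attain the rate $\eps$ at any point of their nonempty intersection. \qed

\subsection{Proof of Theorem \ref{thm:T}}\label{app:T}

Let $r=2$. We go through the steps above in which the target or the estimator plays a role.

\subsubsection{The upper bound}

H\"older's inequality gives $\Phi_2^3\le\Phi_1^2\Phi_4$. Hence $\rho_1\le\rho_2$ and $1/\Phi_1\le\rho_2\Phi_2^{-1/2}\le R_2^2$, so that $R_1^2\le2R_2^2$. If $\GT1$ and $\GT2$ both have relative error at most $x/4$, with $x\le1$, then $\hat T^{\mathrm{GT}}$ has relative error at most $x$. By Proposition \ref{pro:upper},
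\[
\PP_P\big(\ell(\hat T^{\mathrm{GT}},T)>x\big)\le CR_2(P,n)^2/x^2 .
\]
As with $\GT2$, the law of the loss is invariant under relabeling, and the loss equals $1$ when $M_{n,2}=0$.

\subsubsection{The lower bounds}

\emph{Theorem \ref{thm:finite}.} We first show that $1/T$ is typically smaller than the heavy masses. Let $n$ be $K$-regular. By \eqref{eq:ode} and \eqref{eq:a}, for every $\Lambda>0$,
\[
\EE e^{-\Lambda W/a}=\frac{\phi_2(n+\Lambda/a)}{\phi_2(n)}\ge(1+K\Lambda)^{-2}.
\]
With $\Lambda=\Lambda(K)$ large, this gives $\PP(W\le a/8)\ge(1+K\Lambda)^{-2}-e^{-\Lambda/8}\ge c$. Hence $2a(a-\EE W)=\EE(a-W)^2\ge ca^2$. Using also the Cauchy--Schwarz inequality, we find $\eta=\eta(K)\in(0,1/4)$ with
\[
\phi_2/\phi_1\le\phi_3/\phi_2=\EE W\le(1-3\eta)a .
\]
Run the construction of Appendix \ref{app:finite} with this $\eta$. We may assume $x\le\rho\le\eta/4$. By Proposition \ref{pro:upper} and $R_1^2\le2R_2^2$, outside an event of probability $C\rho^2$ we have $\theta_2\le(1+\eta/4)\phi_2$ and $\theta_1\ge(1-\eta/4)\phi_1$. Suppose in addition that an estimate $\hat T$ has relative error at most $x$. Then $z=1/\hat T$ satisfies
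\[
0<z\le\frac{(1+\eta/4)(1-3\eta)}{(1-\eta/4)^2}\,a\le(1-2\eta)a,\qquad |\theta_2-z\theta_1|\le2x\theta_2\le4x\phi_2 .
\]
Given $\cG$ and the sample, $z$ is fixed, and $\theta_2-z\theta_1$ equals a constant plus $\sum_i\chi_id_i$. For $z$ in the above range,
\[
d_i=(p_{h_i}-p_{l_i})(p_{h_i}+p_{l_i}-z)\ge\tfrac38\,\eta a^2 .
\]
Erd\H{o}s's inequality now concludes the proof as before.

\emph{Lemma \ref{lem:swap}.} Only the separation of the two targets needs to be checked. All masses unseen under $y'$ are at most $a/8$, so $z=1/T(y')\le a/8$. Since $\theta_2(y')=z\theta_1(y')$, and $\theta_2(y'')\le Ca^2$ by \eqref{eq:sep},
\[
1-\frac{T(y'')}{T(y')}=\frac{\theta_2(y'')-z\theta_1(y'')}{\theta_2(y'')}=\frac{(p_h-p_l)(p_h+p_l-z)}{\theta_2(y'')}\ge\frac{(3a/8)^2}{Ca^2}\ge c .
\]

\emph{Lemma \ref{lem:two}.} Write $\theta_k=\theta_k(P;\Xn)$. On $E$ the symbol $s$ is seen, so $\theta_1(Q;\Xn)=\theta_1+x$, while $\theta_2(Q;\Xn)\ge x^2$. As $\theta_1\ge\sqrt{\theta_2}$,
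\[
\frac{T(Q;\Xn)}{T(P;\Xn)}\le\frac{\theta_2}{x^2}+\frac{\sqrt{\theta_2}}{x}\le\frac5{16}.
\]

\emph{Lemma \ref{lem:lac}.} Replace \eqref{eq:flat} by $T(P';\Xn)\ge1/p_1'\ge2/p_{n+1}^2\ge2\,T(P;\Xn)$.

Finally, $T(Q;\Xn)$ is positive and continuous in $Q$ for each fixed sample. The remaining arguments in Appendices \ref{app:const}--\ref{app:point} do not involve the target, and they apply unchanged. \qed

\end{document}
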